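\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\e{{\varepsilon}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}
\title[Prime denominators on elliptic curves]{Prime denominators on elliptic curves:\\ a parity law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, on any elliptic curve over a global function field, the parity of the number of primes in the denominator of a rational point is governed by congruences in the Mordell--Weil group. It follows that every elliptic divisibility sequence over such a field has composite terms at a positive proportion of the prime indices. It also follows that almost every term of index prime to the characteristic has an even, non-zero number of primitive divisors. We prove the primality conjecture for a family of sequences over $\F_q(t)$ which includes examples admitting no descent by isogeny. Over $\Q$, we show that Schinzel's Hypothesis~H contradicts the uniform primality conjecture.
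\end{abstract}

\maketitle

Let $K$ be the function field of a curve over a finite field of characteristic~$p$, and let $E/K$ be an elliptic curve with equation
\begin{equation}\label{weier}
y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6 .
\end{equation}
Our reference for elliptic curves is \cite{aec}. For a non-zero point $P\in E(K)$, let $S(P)$ be the set of places at which $x(P)$ has a pole. Given a finite set of places $S$, put
$$
\omega_S(P)=\#\bigl(S(P)\setminus S\bigr).
$$
The basic case is $K=\F_q(t)$, with $a_i\in\F_q[t]$ and $S=\{\infty\}$. Then, just as over~$\Q$,
\begin{equation}\label{point}
P=\left(\frac{A_P}{B_P^2},\frac{C_P}{B_P^3}\right)
\end{equation}
in lowest terms, with $B_P$ monic, and $\omega_S(P)$ counts the distinct irreducible factors of $B_P$. If $P$ has infinite order, the $B_n=B_{nP}$ form an \emph{elliptic divisibility sequence}.

Our subject is the question of when $B_P$ can be a prime, or a power of one. Over $\Q$, Everest, Reynolds and Stevens \cite{ers} treat this question for points in the image of an isogeny, where the denominator has an algebraic factorization. Our main theorem needs no such hypothesis.

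\begin{theorem}\label{parity}
Let $E$ be an elliptic curve over a global function field $K$ of any characteristic $p$, let $P\in E(K)$ have infinite order, and let $S$ be a finite set of places. There is an integer $N\ge1$ such that, for all integers $n$ prime to $p$ and all $Q\in E(K)$, the point $nP+NQ$ is non-zero and
$$
\omega_S(nP+NQ)\equiv\omega_S(nP)\pmod 2 .
$$
In particular, for $n$ prime to $p$, the parity of $\omega_S(nP)$ depends only on $n$ modulo $N$.
\end{theorem}

For instance, if $B_P=1$ then no point of the coset $P+NE(K)$ has a prime denominator. This holds however large the rank is, although these denominators have no common factor.

A place is a \emph{primitive divisor} of $nP$ if it lies in $S(nP)$ but in no $S(m P)$ with $0<m<n$.

\begin{theorem}\label{two}
For $E$ and $P$ as in Theorem \ref{parity}, there is an integer $N\ge 1$ with the following property. If $n$ is sufficiently large, is prime to $p$, and has a prime factor congruent to $\pm1$ modulo $N$, then the number of primitive divisors of $nP$ is even and non-zero.

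Thus $nP$ has at least two primitive divisors for a positive proportion of the primes $n$, and for all $n$ prime to $p$ outside a set of density zero.
\end{theorem}

The statement about prime $n$ is an elliptic function field counterpart of the unproved assertion that infinitely many Mersenne numbers with prime exponent are composite. The proof shows that the terms are composite without exhibiting a factor.

For some sequences the parity is even in every relevant residue class. In that case there are only finitely many prime terms.

\begin{theorem}\label{family}
Let $q$ be a power of a prime $p\ge5$. Let $a,b\in\F_q[t^p]$, with $a$ monic of positive even degree and $2\deg b<3\deg a$. Suppose that $D=t^3+at+b$ is squarefree, and consider
$$
E:\ y^2=x^3+aD^2x+bD^3,\qquad P=(tD,D^2).
$$
For every $n\ge1$ prime to $2p$, the term $B_n$ is squarefree of degree $\frac14(n^2-1)\deg a$ and has an even number of irreducible factors. Only finitely many terms of the whole sequence $(B_n)$ are irreducible.
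\end{theorem}

\begin{example}\label{noisog}
Let $p\equiv5\pmod 6$, $a=t^{2p}$ and $b=1$. Then Theorem~\ref{family} applies, the equation is minimal over $\F_q[t]$, and $j(E)$ is non-constant. The point $P$ is not the image of a rational point under any $\F_q(t)$-isogeny of degree greater than~$1$, and the pair $(E,P)$ is not defined over any proper subfield of $\F_q(t)$ containing $\F_q$. These claims are checked in \S\ref{isog}.
\end{example}

Our last theorem concerns uniformity, and its first part is about~$\Q$. Schinzel's Hypothesis~H \cite{ss} is the following conjecture: finitely many irreducible polynomials in $\Z[Y]$ with positive leading coefficients are simultaneously prime at infinitely many positive integers, provided no prime divides every value of their product.

\begin{theorem}\label{nonuniform}
Let $\ell_1,\dots,\ell_k\ge5$ be distinct primes, with $k\ge2$.
\begin{enumerate}
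\item[(i)] Assume Hypothesis H. For infinitely many $b\in\Z$, the equation $y^2=x^3+x+b$ is minimal and has an integral point of infinite order for which $B_{\ell_1},\dots,B_{\ell_k}$ are distinct primes.
\item[(ii)] Unconditionally, for every sufficiently large prime $p$, there is a non-constant $b\in\F_p[t]$ for which the same holds over $\F_p[t]$.
\end{enumerate}
\end{theorem}

\subsection{The Primality Conjecture}
Prime terms of elliptic divisibility sequences were sought by the Chudnovskys \cite{chud}. Since $\log B_n$ grows like $n^2$ and $\sum n^{-2}$ converges, Einsiedler, Everest and Ward \cite{eew} predicted that each sequence has only finitely many. This is the \emph{primality conjecture}. Its uniform version, stated in \cite{ers} and \cite{eims}, asks for an absolute bound on the number of prime terms when the equation over $\Q$ is minimal. The computations reported in \cite{ers} suggest a bound slightly above $30$. By Theorem \ref{nonuniform}(i), the uniform version and Hypothesis~H cannot both be true.

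The known cases of the conjecture rest on algebraic factorizations. Finiteness was proved for points in the image of an isogeny by Everest, Miller and Stephens \cite{ems}, and under a related Galois-theoretic hypothesis by Everest and King \cite{ek}. For points in the image of an isogeny, \cite{ers} gives effective bounds, and \cite{eims} gives uniform bounds over $\Q$ under Lang's conjecture and over $\Q(t)$ unconditionally. For irreducible terms and primitive divisors over function fields, see \cite{imsss} and \cite{nas}. In rank two, infinitely many prime denominators are expected in suitable cases \cite{erw}. Theorem \ref{parity} shows that any function field version of that prediction must take parity into account.

We do not know of an earlier result giving infinitely many composite terms of prime index for an arbitrary sequence, over any global field. We do not settle the finiteness conjecture in general, and we prove nothing unconditional about it over~$\Q$.

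The link between discriminants and the parity of the number of irreducible factors is due to Pellet and Stickelberger; see Swan \cite{swan}. The closest precursor of Theorem \ref{parity} is the discovery by Conrad, Conrad and Gross \cite{ccg} that the M\"obius function is periodic on the values of inseparable polynomials. Sawin and Shusterman \cite{sash} exploit the same phenomenon for polynomials with a fixed derivative. We take from these papers the idea of working where a derivative is held fixed. Here its role is played by the pull-back of the invariant differential, and a general curve is reached through Frobenius and Verschiebung, as in the $p$-descents of Voloch \cite{vol} and Ulmer \cite{ulm}.

\medskip

Section \ref{sparity} proves Theorem \ref{parity} by means of Artin reciprocity, and Section \ref{stwo} deduces Theorem \ref{two}. The last two sections use division polynomials to prove Theorems \ref{family} and \ref{nonuniform}.

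\section{Proof of Theorem \ref{parity}}\label{sparity}

Let $\F$ be the constant field of $K$. For a place $v$, we write $\F_v$ for its residue field, $\deg v=[\F_v:\F]$, and $K_v=\F_v((\pi))\supset O_v=\F_v[[\pi]]$ for the completions. The order of a differential $g\,d\pi$ is $v(g)$.

The group $E(K)$ is finitely generated and $E(K_v)$ is profinite. We use the following consequence of compactness several times.
\begin{quote}
$(*)$ Given a locally constant function on a compact subset $Y$ of $E(K_v)$, there is an $N\ge1$ such that the function takes equal values at any two points of $Y$ which are congruent modulo $NE(K_v)$.
\end{quote}
The set consisting of $O$ and the points with $v(x)<0$ is open and closed in $E(K_v)$, so $(*)$ applies to its indicator function. Also, a change of Weierstrass equation alters the sets $S(Q)$ only within a fixed finite set of places. So the truth of Theorem \ref{parity} depends neither on $S$ nor on the equation. When it holds, we call the pair $(E,P)$ \emph{periodic} over~$K$.

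\subsection{Local Signs}
Let $f\in K_v\setminus K_v^p$, and let $L$ be the closure of $\F(f)$ in $K_v$. Then $K_v/L$ is a finite separable extension of local fields. The absolute Galois group of $L$ permutes the $L$-embeddings of $K_v$ into a separable closure. By local class field theory \cite{serre}, the sign of this action is a character $L^*\to\{\pm1\}$. We define $\e_v(f)$ to be its value at $f$. Clearly $\e_v(1/f)=\e_v(f)$.

If $f\in K\setminus K^p$, the separable extension $K/\F(f)$ has a sign character in the same way. Its local component at a place of $\F(f)$ is the product of the sign characters of the completions of $K$ above that place. Artin reciprocity, applied to the principal idele $f$, therefore gives
\begin{equation}\label{recip}
\prod_v\e_v(f)=1 .
\end{equation}

\begin{lemma}\label{local}
Let $f$ and $L$ be as above, with $f\in K_v\setminus K_v^p$.
\begin{enumerate}
\item[(a)] If $f\in O_v$, $s=v(df)$ and $g\equiv f\pmod{\pi^{2s+2}}$, then $\e_v(g)=\e_v(f)$. Consequently $\e_v$ is locally constant on $K_v\setminus K_v^p$.
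\item[(b)] Suppose $f\in O_v$ and $v(df)=0$. Then either $v(f)=0$ and $\e_v(f)=1$, or $v(f)=1$ and $\e_v(f)=(-1)^{\deg v-1}$.
\item[(c)] Suppose $L\subset M\subset K_v$ with $[K_v:M]=2$, and that $f$ is a norm from $K_v$ to $M$. Then $\e_v(f)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Regard $f$ as a power series $f(\pi)$. By Hensel's Lemma, $f(\pi')=g$ for some $\pi'\equiv\pi\pmod{\pi^{s+2}}$. So a continuous $\F_v$-automorphism of $K_v$ takes $f$ to $g$, and the signs agree. For local constancy at an $f\notin O_v$, use $1/f$.

(b) The field $L$ contains the constant term $c$ of $f$, hence it contains the uniformizer $f-c$ of $K_v$. So $K_v/L$ is unramified, and the sign character is trivial on units. If $c=0$ then $L=\F((f))$, and $f$ acts as a Frobenius element, which is a cycle of length $\deg v$.

(c) Let $\eta$ be the quadratic character of $K_v/M$. The permutation representation in question is $\operatorname{Ind}1\oplus\operatorname{Ind}\eta$, with induction from $M$ to $L$. Now $\det\operatorname{Ind}\eta=(\det\operatorname{Ind}1)(\eta\circ\operatorname{Ver})$, where $\operatorname{Ver}$ is the transfer. So the sign character is $\eta\circ\operatorname{Ver}$. In local class field theory the transfer corresponds to the inclusion $L^*\subset M^*$, and so $\e_v(f)=\eta(f)=1$.
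\end{proof}

\subsection{A Special Case}
Suppose the coefficients $a_i$ lie in $K^p$. A point $Q\in E(K)$ is then a $K^p$-morphism from $\operatorname{Spec}K$ to a curve over $K^p$, and it pulls the invariant differential back to a differential $\xi(Q)$ of $K$. The map $\xi$ is a homomorphism, and for $Q=(x,y)$
\begin{equation}\label{xi}
\begin{aligned}
dx&=(2y+a_1x+a_3)\,\xi(Q),\\
dy&=(3x^2+2a_2x+a_4-a_1y)\,\xi(Q).
\end{aligned}
\end{equation}
The two brackets do not vanish together, so $\ker\xi=E(K^p)$. This group contains $pE(K)$. The same remarks apply over $K_v$.

For the rest of this subsection we assume that the $a_i$ lie in $K_0=K^{p^4}$, and we put
$$
X=E(K)\setminus E(K^p).
$$
This is a finite union of cosets of $pE(K)$. Note that $\xi$ vanishes at any point of order $2$ over $K$ or $K_v$. For odd $p$ this is clear. For $p=2$ such a point has $x=a_3/a_1\in K_0$ and $y^2\in K_0$, so both coordinates are squares.

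\begin{lemma}\label{key}
Let $R\in 2E(K_0)$ with $2R\ne O$. For every sufficiently large finite set of places $S$ and all $Q\in X$, the function $f=x(R)-x(Q)$ is not in $K^p$, and
\begin{equation}\label{formula}
(-1)^{\omega_S(Q+R)+\omega_S(Q-R)}=\prod_{v\in S}(-1)^{v(f)\deg v}\,\e_v(f).
\end{equation}
\end{lemma}

\begin{proof}
On $X$ the map $\xi$ takes finitely many values, all non-zero. Let $S$ contain their zeros and poles, the places at which (\ref{weier}) is not integral with unit discriminant, and the places at which $2R$ reduces to $O$. Since $dx(R)=0$ and $2Q\neq O$, (\ref{xi}) shows that
$$
df=-\bigl(2y(Q)+a_1x(Q)+a_3\bigr)\xi(Q)\ne0 .
$$
Fix $v\notin S$ and denote reduction at $v$ by a bar.

\smallskip
\emph{Case 1: $2\bar Q\ne O$.} Here $f\in O_v$ and $v(df)=0$, so Lemma \ref{local}(b) applies. Moreover $v(f)>0$ exactly when $\bar Q=\pm\bar R$. In that event $v$ lies in just one of $S(Q+R)$ and $S(Q-R)$, because $2\bar R\ne O$.

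\smallskip
\emph{Case 2: $2\bar Q=O$.} Then $\bar Q\ne\pm\bar R$, so $v$ lies in neither of these sets. We claim that $\e_v(f)=1$ and $v(f)\in\{0,-2\}$. To prove this we compare $E$ with the constant curve $\bar E$ over $\F_v\subset O_v$.

The $a_i$ and $x(R)$ lie in $\F_v[[\pi^{p^4}]]$, so they are congruent to constants modulo $\pi^{16}$. Thus $E$ and $\bar E$ coincide modulo $\pi^{16}$. By smoothness there is a point $Q'\in\bar E(O_v)$ congruent to $Q$ modulo $\pi^{16}$. As $v(\xi(Q))=0$, the reduction of $Q'$ modulo $\pi^2$ is a non-zero tangent vector. Hence $Q'$ identifies $O_v$ with the completed local ring of $\bar E$ at $\bar Q$. Put
$$
g=x(\bar R)-x(Q').
$$

The separable double cover $x:\bar E\to\mathbb P^1$ is ramified at $\bar Q$. So $K_v$ is a quadratic extension of the corresponding completion $M$ of $\F_v(x)$. By hypothesis $\bar R=2R_1$ with $R_1\in\bar E(\F_v)$. Since $\bar R\ne O$, the tangent at $R_1$ has the form $y=\lambda x+\nu$. The norm of $y-\lambda x-\nu$ from $\F_v(\bar E)$ to $\F_v(x)$ is
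\begin{multline*}
(\lambda x+\nu)^2+(\bar a_1x+\bar a_3)(\lambda x+\nu)-(x^3+\bar a_2x^2+\bar a_4x+\bar a_6)\\
=\bigl(x-x(R_1)\bigr)^2\bigl(x(\bar R)-x\bigr).
\end{multline*}
Therefore $g$ is a norm from $K_v$ to $M$, and $\e_v(g)=1$ by Lemma \ref{local}(c).

By the Riemann--Hurwitz formula, the different of the double cover has degree $4$. If $\bar Q\ne O$, it follows that $v(dg)\le4$; also $v(g)=0$ and $f\equiv g\pmod{\pi^{16}}$. If $\bar Q=O$, it follows that $v(d(1/g))\le4$; also $v(1/g)=2$ and $1/f\equiv1/g\pmod{\pi^{16}}$, since $1/x$ is regular along the zero section. In either case Lemma \ref{local}(a) gives $\e_v(f)=\e_v(g)$, and $v(f)=v(g)$. This proves the claim.

\smallskip
Let $Z$ be the set of zeros of $f$ outside $S$. We have shown that they are simple, that the poles outside $S$ are double, and that
$$
\#Z=\omega_S(Q+R)+\omega_S(Q-R).
$$
The reciprocity law (\ref{recip}) now reads
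$$
\prod_{v\in S}\e_v(f)\prod_{v\in Z}(-1)^{\deg v-1}=1 .
$$
Since the divisor of $f$ has degree zero, $\sum_{v\in Z}\deg v$ has the same parity as $\sum_{v\in S}v(f)\deg v$. This gives (\ref{formula}).
\end{proof}

\begin{proposition}\label{special}
If the $a_i$ lie in $K^{p^4}$, and $P\in E(K)\setminus E(K^p)$ has infinite order, then $(E,P)$ is periodic.
\end{proposition}

\begin{proof}
Multiplication by $p^4$ factors over $K_0$ through the $p^4$-power Frobenius map, so $p^4E(K)\subset E(K_0)$. Let $R_1,\dots,R_r$ be a basis of a free subgroup of finite index in $2p^4E(K)$. Choose $S$ so that Lemma~\ref{key} applies to every $R_i$, and define $\varphi:X\to\Z/2\Z$ by $\varphi(Q)=\omega_S(Q)$.

Let $v\in S$. The group $E(K_v^p)$ is closed in $E(K_v)$ and meets $E(K)$ in $E(K^p)$. As $X$ lies in finitely many non-trivial cosets of this group, so does its closure. On this compact set $x(R_i)-x(Q)\notin K_v^p$, by (\ref{xi}). So the factor at $v$ in (\ref{formula}) is locally constant there, by Lemma \ref{local}(a). By $(*)$, the functions
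$$
Q\longmapsto\varphi(Q+2R_i)-\varphi(Q)
$$
on $X$ are all invariant under translation by some subgroup $H$ of finite index in $E(K)$. We may take $H$ inside the span of the $2R_i$.

For $h\in H$, the function $\Delta_h(Q)=\varphi(Q+h)-\varphi(Q)$ is a sum of translates of these functions, so it too is $H$-invariant. Hence
$$
\varphi(Q+2h)-\varphi(Q)=\Delta_h(Q+h)+\Delta_h(Q)=2\Delta_h(Q)=0 .
$$
Choose $N$ with $NE(K)\subset 2H$. Since $nP\in X$ when $p\nmid n$, the proposition follows.
\end{proof}

\subsection{Descent}
Now let $E/K$ be arbitrary. Write $F:E\to E^{(p)}$ for the Frobenius isogeny and $V:E^{(p)}\to E$ for its dual, so that $VF$ and $FV$ are multiplication by $p$.

\begin{lemma}\label{descent}
Let $P\in E(K)$ have infinite order.
\begin{enumerate}
\item[(a)] If $(E,P)$ is periodic, then so is $(E^{(p)},FP)$.
\item[(b)] Suppose $E$ is ordinary, so that $V$ is separable. Let $R_1,\dots,R_s$ represent the Galois orbits on $V^{-1}(P)$, and put $K_i=K(R_i)$. If each $(E^{(p)},R_i)$ is periodic over $K_i$, then $(E,P)$ is periodic over $K$.
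\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $nFP+pNQ=F(nP+NVQ)$, and $F$ does not change the set of poles of the $x$-coordinate.

(b) Let $S$ be a finite set of places outside which (\ref{weier}) has good ordinary reduction, and let $S_i$ be the set of places of $K_i$ above $S$. Choose one $N$ which works for all the $R_i$ and $S_i$. For $p\nmid n$ and $Q\in E(K)$, put
$$
P'=nP+pNQ,\qquad R_i'=nR_i+NFQ .
$$
The map $R\mapsto nR+NFQ$ is a Galois-equivariant bijection from $V^{-1}(P)$ to $V^{-1}(P')$. So the $R_i'$ represent the orbits on $V^{-1}(P')$, and $K(R_i')=K_i$. None of them is $O$, so $P'\ne O$.

For $v\notin S$, the isogeny $V$ extends to a finite \'etale map of the smooth models over the local ring of $v$ in $K$. The inverse image of the section $P'$ is then finite \'etale over this ring, so it is the spectrum of its integral closure in $\prod K_i$. Thus the closed points of $\bar V^{-1}(\bar P')$ correspond bijectively to the pairs $(i,w)$, with $w$ a place of $K_i$ above $v$. The origin is one of these closed points exactly when $\bar P'=O$. Therefore
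$$
\omega_S(P')=\sum_{i=1}^s\omega_{S_i}(R_i').
$$
The parity of the right-hand side is independent of $Q$, so $pN$ works for $(E,P)$.
\end{proof}

\begin{corollary}\label{ordinary}
If $E$ is ordinary, the $a_i$ lie in $K^p$, and $P\in E(K)\setminus E(K^p)$ has infinite order, then $(E,P)$ is periodic.
\end{corollary}

\begin{proof}
In Lemma \ref{descent}(b) we have $R_i\notin E^{(p)}(K_i^p)$, because $V$ is defined over $K^p$ and $K\cap K_i^p=K^p$. So the hypotheses pass to $(E^{(p)},R_i)$ over $K_i$. Three applications of the lemma lead to the curve $E^{(p^3)}$, to which Proposition \ref{special} applies.
\end{proof}

We need two standard facts. First, if $j(E)\in K^{p^e}$ then $E$ has an equation over $K^{p^e}$. Indeed, $E$ is a twist of a curve over that field, twists are classified by Galois cohomology, and $K$ and $K^{p^e}$ have the same absolute Galois group. Second, if $j(E)\notin K^p$ then $E$ is ordinary and $E(K^{\rm sep})$ has no point of order $p$. Indeed, supersingular invariants lie in $\F_{p^2}$, and such a point $T$ would give $E\cong(E/\langle T\rangle)^{(p)}$ over $K^{\rm sep}$.

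Now suppose that $P\in E(K)$ has infinite order and that $(E,P)$ is not periodic. We claim that $P=\sigma(P')$, where $\sigma:E'\to E$ is an inseparable $K$-isogeny, $P'\in E'(K)$, and $(E',P')$ is not periodic.

If $j(E)\in K^p$, choose an equation over $K^p$, and over $K^{p^4}$ if $E$ is supersingular. By Proposition \ref{special} or Corollary \ref{ordinary}, we have $P\in E(K^p)$. So $(E,P)=(E'^{(p)},FP')$ for a pair $(E',P')$ over $K$, and this pair is not periodic by Lemma \ref{descent}(a).

If $j(E)\notin K^p$, then some pair $(E^{(p)},R_i)$ in Lemma \ref{descent}(b) is not periodic. By Corollary \ref{ordinary}, $R_i=FP'$ with $P'\in E(K_i)$, and so $pP'=P$. As $E(K^{\rm sep})$ has no point of order $p$, the point $P'$ is fixed by the Galois group, and $K_i=K$. By Lemma \ref{descent}(a), the pair $(E,P')$ is not periodic. This proves the claim.

Iterating, for every $s$ we obtain $P=\sigma_s(P_s)$, where $P_s\in E_s(K)$ and the $K$-isogeny $\sigma_s:E_s\to E$ factors through the $p^s$-power Frobenius map. Fix a place $v$ at which (\ref{weier}) has good reduction, and let $m=\#\bar E(\F_v)$. Each $E_s$ also has good reduction at $v$, with $m$ points, so $mP_s$ reduces to $O$. Hence $mP\equiv O\pmod{\pi^{p^s}}$ for every $s$, and $mP=O$. This contradiction proves Theorem \ref{parity}.
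\hfill$\square$

\section{Proof of Theorem \ref{two}}\label{stwo}

Let $S$ be a finite set of places outside which (\ref{weier}) has good reduction. A place $v\notin S$ is a primitive divisor of $nP$ exactly when $P$ has order $n$ modulo $v$. Let $r(n)$ be the number of such places. Each place is primitive for at most one $n$, so $r(n)$ counts all the primitive divisors once $n$ is large. The next lemma is well known (compare \cite{nas}), and we include its short proof.

\begin{lemma}\label{zsig}
We have $r(n)>0$ for all sufficiently large $n$ prime to $p$.
\end{lemma}

\begin{proof}
For $v\in S$, some multiple $mP$ with $m\geq 1$ lies in an open pro-$p$ subgroup of $E(K_v)$. The compact set $\Z_p^*\cdot mP$ does not contain $O$. So the points $nP$ with $p\nmid n$ do not accumulate at $O$, and their $x$-coordinates have poles of bounded order at $v$. Hence the part outside $S$ of the polar divisor of $x(nP)$ has degree $hn^2+O(1)$, where $h>0$ is the canonical height of $P$, suitably normalized.

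If $v\notin S$ lies in $S(dP)$, then $v(x(nP))=v(x(dP))$ for each multiple $n$ of $d$ prime to $p$, because multiplication by $n/d$ is an automorphism of the formal group. By M\"obius inversion, the primitive divisors contribute a degree
$$
\sum_{e\mid n}\mu(e)\left(\frac{hn^2}{e^2}+O(1)\right)\ge\frac{hn^2}{2}-O(n),
$$
which is positive for large $n$.
\end{proof}

Take $N$ from Theorem \ref{parity}. Suppose $p\nmid n$, and let $\ell\equiv\pm1\pmod N$ be a prime factor of $n$. By M\"obius inversion again,
$$
r(n)=\sum_{e\mid n}\mu(e)\,\omega_S\Bigl(\frac neP\Bigr)
=\sum_{\substack{e\mid n\\ \ell\nmid e}}\mu(e)\left\{\omega_S\Bigl(\frac neP\Bigr)-\omega_S\Bigl(\frac n{e\ell}P\Bigr)\right\}.
$$
Here $n/e\equiv\pm n/(e\ell)\pmod N$, and $\omega_S(-Q)=\omega_S(Q)$. So each bracket is even, and $r(n)$ is even. Together with Lemma \ref{zsig}, this proves the first assertion.

By Dirichlet's Theorem, the primes $\ell\equiv\pm1\pmod N$ have positive density. The sum of their reciprocals diverges, so the integers divisible by none of them have density zero.
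\hfill$\square$

\section{Proof of Theorem \ref{family}}\label{sfamily}

We recall the division polynomials of $y^2=x^3+ax+b$; see \cite[Exercise 3.7]{aec}. They satisfy
\begin{gather}
x(nQ)=\frac{\phi_n}{\psi_n^2}=x-\frac{\psi_{n-1}\psi_{n+1}}{\psi_n^2},\label{mult}\\
\psi_{n+2}\psi_{n-2}=4y^2\psi_{n+1}\psi_{n-1}-\psi_3\psi_n^2,\label{rec}
\end{gather}
where $Q=(x,y)$ and $\psi_3=12xy^2-(3x^2+a)^2$. For odd $n$, both $\psi_n$ and $\psi_n^3\,y(nQ)/y$ lie in $\Z[x,a,b]$. For even $n$, the same is true of $\psi_n/y$. If $x,a,b$ have weights $1,2,3$, then $\phi_n$ is homogeneous of weight $n^2$, and for odd $n$ the polynomial $\psi_n=nx^{(n^2-1)/2}+\cdots$ is homogeneous of weight $(n^2-1)/2$. By induction from (\ref{rec}),
\begin{equation}\label{order2}
\psi_n=(-1)^{(n-1)/2}(3x^2+a)^{(n^2-1)/4}\qquad\text{if $y=0$ and $n$ is odd.}
\end{equation}
We also use the following standard fact (see \cite{ayad}).
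\begin{quote}
$(**)$ At a non-singular affine point $Q$ of a possibly singular Weierstrass cubic over a field, $\psi_n$ vanishes exactly when $nQ=O$, and then $\phi_n$ does not vanish.
\end{quote}

Now let $K=\F_q(t)$ and $K'=K(\sqrt D)$. Over $K'$, the pair $(E,P)$ is isomorphic to
$$
E_0:\ y^2=x^3+ax+b,\qquad P_0=(t,\sqrt D).
$$
We evaluate all division polynomials at $P_0$, so that $x(nP)=D\phi_n/\psi_n^2$. Let $n$ be odd.

Since $D$ is coprime to its derivative $3t^2+a$, the point $P_0$ has non-singular reduction at every finite place. By $(**)$ and (\ref{order2}), the polynomial $\psi_n\in\F_q[t]$ is coprime to $D\phi_n$. The degree conditions show that its leading term comes from the monomial $a^{(n^2-1)/4}$, whose coefficient is given by (\ref{order2}). Hence
$$
B_n=(-1)^{(n-1)/2}\psi_n,\qquad \deg B_n=\tfrac14(n^2-1)\deg a\equiv0\pmod4 .
$$
In particular $P$ has infinite order.

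We compute with the Jacobi symbol in $\F_q[t]$. As $B_n$ is monic of even degree, non-zero constants have symbol $1$ modulo $B_n$, and quadratic reciprocity between $B_n$ and a monic polynomial carries no sign. By (\ref{order2}), $B_n$ is a square modulo $D$, so
\begin{equation}\label{J1}
\leg{D}{B_n}=1 .
\end{equation}
The equation of $E_0$, evaluated at $nP_0$, shows that $\phi_n^3$ is $D$ times a square modulo $B_n$. So $D\phi_n$ is an invertible square modulo $B_n$. By (\ref{mult}) and (\ref{rec}), we have $\psi_{n+2}\psi_{n-2}\equiv-4D\phi_n\pmod{B_n}$. Therefore
\begin{equation}\label{J2}
\leg{B_{n+2}}{B_n}=\leg{B_{n-2}}{B_n}=\leg{B_n}{B_{n-2}}=\dots=\leg{B_3}{B_1}=1 .
\end{equation}

Next we use the fact that $a$ and $b$ are $p$-th powers. By the additivity of the map $\xi$ in (\ref{xi}),
$$
\frac{d}{dt}\,x\bigl((n+1)P_0\bigr)=(n+1)\,\frac{y((n+1)P_0)}{y(P_0)} .
$$
At a root of $B_n$ the point $(n+1)P_0$ has the same reduction as $P_0$. So $\psi_{n+1}$ does not vanish there, and the right-hand side equals $n+1$. By (\ref{mult}), the left-hand side equals $1-\psi_n'\psi_{n+2}/\psi_{n+1}^2$ there. Thus
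$$
\psi_n'\psi_{n+2}=-n\,\psi_{n+1}^2\qquad\text{at every root of }B_n .
$$
If $p\nmid n$, it follows that $B_n$ is squarefree. Since $\psi_{n+1}^2$ is $D$ times a square, (\ref{J1}) and (\ref{J2}) then give $\leg{B_n'}{B_n}=1$.

Pellet's formula (see \cite{swan}) says that a monic squarefree $B\in\F_q[t]$ of degree $d$, with $r$ irreducible factors, satisfies
$$
(-1)^r=(-1)^d\chi(\operatorname{disc}B)=(-1)^d\chi(-1)^{d(d-1)/2}\leg{B'}{B},
$$
where $\chi$ is the quadratic character of $\F_q$. For $B=B_n$ we have $4\mid d$, so $r$ is even.

Finally, $B_m$ divides $B_n$ whenever $m$ divides $n$. So an irreducible term must have $n=2^ip^j$. By Lemma \ref{zsig}, the number of irreducible factors of $B_{2^i}$ tends to infinity, so $i$ is bounded. The formal group shows that $B_m^p$ divides $B_{pm}$, so each $i$ allows at most one $j$.
\hfill$\square$

\subsection{Isogenies}\label{isog}
We verify Example \ref{noisog}, in which $D=t^{2p+1}+t^3+1$. A repeated root $\tau$ of $D$ would satisfy $\tau^{2p-2}=-3$ and $\tau^3=1/2$. Cubing the first equation gives $p\mid28$, which is excluded. So $D$ is squarefree, and the equation of $E$ is minimal because $a_6=D^3$. The invariants $x(P)^3/a_6=t^3$ and $a_4x(P)/a_6=t^{2p+1}$ of the pair $(E,P)$ generate $K$ over $\F_q$, since $3\nmid 2p+1$. Also
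$$
j(E)=\frac{6912\,t^{6p}}{(4t^6+27)^p}
$$
is non-constant, and all its poles have order $p$.

Suppose $P$ is the image of a $K$-rational point under a $K$-isogeny of degree greater than $1$. After factoring the isogeny, we may assume that the kernel of its dual is a minimal non-trivial $K$-subgroup scheme of $E$. There are three possibilities.

\emph{The degree is a prime $\ell\ne p$.} Then $j(E)$ factors through $X_0(\ell)$. This curve has a cusp of ramification index $\ell$ over the $j$-line, whereas no pole of $j(E)$ has order divisible by $\ell$.

\emph{The degree is $p$.} Over $K'$, the isogeny is either the Frobenius map from $y^2=x^3+t^2x+1$, or $V:E_0^{(p)}\to E_0$. The first is impossible since $x(P_0)=t$ is not a $p$-th power. If $P_0=VR$, then $\xi(P_0)=A\,\xi(R)$, where $A$ is the Hasse invariant of $E_0$. At a place above $t=0$, the curve $E_0$ has the good supersingular reduction $y^2=x^3+1$. So $A$ vanishes there and $\xi(R)$ is regular. But $\xi(P_0)=dt/(2\sqrt D)$ does not vanish there.

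\emph{The isogeny is multiplication by a prime $\ell\ne p$.} The canonical height $\lim n^{-2}\deg x(nP)$ equals $p$, by the degrees found above. So $E(K)$ would contain a point of height $p/\ell^2$. Now $D$ is coprime to $4t^6+27$. Indeed, a common root $\tau$ would be the simple root of a cubic $(x-\rho)^2(x+2\rho)$ with $2\rho^3=1$, giving $\tau^3=-4$ and $p\mid91$. The reduction of $E$ at infinity is good, so its singular fibres have types $I_p$ and $I_0^*$. By Shioda's formula \cite{shioda}, a height differs from an integer by local terms, which lie in $p^{-1}\Z$ for these types. But $p/\ell^2\notin p^{-1}\Z$.

\section{The curve $y^2=x^3+x+b$}\label{suniform}

Write $\psi_n(x;a,b)$ for the division polynomial of odd index $n$. For a prime $\ell\ge5$, put
$$
G_\ell(X,Y)=\psi_\ell(X;1,Y^2-X^3-X)\in\Z[X,Y].
$$
This is the value of $\psi_\ell$ at $(X,Y)$, on the unique curve $y^2=x^3+x+b$ through that point.

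\begin{lemma}\label{G}
The polynomial $G_\ell$ is absolutely irreducible, and $G_\ell(0,0)=\pm1$. As a polynomial in $Y$ it has degree $(\ell^2-1)/3$, and its leading coefficient is a power of $2$ up to sign.
\end{lemma}

\begin{proof}
The value at the origin comes from (\ref{order2}). By homogeneity, the highest power of $b$ which can occur in $\psi_\ell$ is $b^{(\ell^2-1)/6}$, and its coefficient is $\psi_\ell(0;0,1)$. Modulo any odd prime, $(0,1)$ is a non-singular point of order $3$ on $y^2=x^3+1$. By $(**)$, this coefficient has no odd prime factor.

The ring $\C[X,Y]/(G_\ell)$ is free over $\C[b]$, where $b=Y^2-X^3-X$. Its generic fibre is the \'etale algebra of the points of order $\ell$ on $y^2=x^3+x+b$ over $\C(b)$. So it is enough to show that the Galois group, a subgroup of $\mathrm{SL}_2(\F_\ell)$, is transitive on these points. The modular function field of level $\ell$ has Galois group $\mathrm{PSL}_2(\F_\ell)$ over $\C(j)$. This group is simple and non-abelian, so it is unchanged over the quadratic extension $\C(b)$. No proper subgroup of $\mathrm{SL}_2(\F_\ell)$ maps onto it, and transitivity follows.
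\end{proof}

\begin{proof}[Proof of Theorem \ref{nonuniform}]
(i) Let $d=\sum_i(\ell_i^2-1)/3$, and let $L$ be the product of the primes up to $d$. By Hilbert's Irreducibility Theorem, applied to the $G_{\ell_i}(LZ,Y)$, there is an integer $x_0$ divisible by $L$ such that all the $g_i(Y)=G_{\ell_i}(x_0,Y)$ are irreducible over $\Q$.

No prime divides every value of $\prod g_i$. For a prime dividing $L$, each $g_i(0)$ is congruent to $\pm1$. Any other prime exceeds $d$, and modulo it the product is a non-zero polynomial of degree $d$. By Hypothesis H, the numbers $|g_i(s)|$ are therefore all prime for infinitely many positive integers $s$. For large $s$ these primes are distinct and exceed $3x_0^2+1$.

Take $P=(x_0,s)$ and $b=s^2-x_0^3-x_0$. Any prime at which $P$ has singular reduction divides $3x_0^2+1$. So $(**)$ and (\ref{mult}) give $B_{\ell_i}=|g_i(s)|$. The point has infinite order by the Nagell--Lutz Theorem. The equation has $c_4=-48$ and discriminant $-16(4+27b^2)$. Since $32\nmid4+27b^2$, it is minimal at $2$, and $c_4$ shows that it is minimal at every odd prime.

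(ii) We use the following consequence of the main theorem of Entin \cite{entin}. Given $k$ and $d$, there is an $e\geq 3$ such that the following holds for all large $q$. If $F_1,\dots,F_k\in\F_q[t,Y]$ are distinct absolutely irreducible polynomials of total degree at most $d$, each monic and separable in $Y$, then all the $F_i(t,f)$ are irreducible for some $f\in\F_q[t]$ of degree $e$.

For large $p$, the $G_{\ell_i}$ remain absolutely irreducible modulo $p$, and are separable in $Y$ with constant leading coefficient. So we may choose $f\in\F_p[t]$ of degree $e$ with every $G_{\ell_i}(t,f)$ irreducible. These polynomials have the distinct degrees $e(\ell_i^2-1)/3>2$, so they are coprime to $3t^2+1$. With $P=(t,f)$ and $b=f^2-t^3-t$, they equal the $B_{\ell_i}$ up to constants, as before. The equation is minimal because $c_4$ is a unit. Finally, if $P$ were torsion, reduction modulo $B_{\ell_1}$ and modulo $B_{\ell_2}$ would show that the prime-to-$p$ part of its order equals both $\ell_1$ and $\ell_2$.
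\end{proof}

\end{document}
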